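\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\IE}{\mathbb E}\newcommand{\IR}{\mathbb R}\newcommand{\IZ}{\mathbb Z}\newcommand{\IT}{\mathbb T}
\newcommand{\CH}{\mathcal H}\newcommand{\CW}{\mathcal W}\newcommand{\CX}{\mathcal X}\newcommand{\CY}{\mathcal Y}\newcommand{\CZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}\newcommand{\dd}{\,\mathrm d}\newcommand{\one}{\mathbf 1}\newcommand{\rk}{\operatorname{rk}}\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\title{\bfseries Strichartz inequalities with white noise potential:\\ no extra loss on surfaces and optimal exponents on the torus}
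\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a closed surface, the Anderson Hamiltonian almost surely satisfies the Strichartz inequalities of Burq, G\'erard and Tzvetkov with no additional loss, as well as the sharp wave and spectral cluster estimates. On the square torus, its $L^4$ inequality holds for data in $\CH^\sigma$ if and only if $\sigma>0$, and the cubic Schr\"odinger equation is locally well-posed in $\CH^s$ for all $0<s<1$. The thresholds known before were $\frac14$ and $\frac12$.
\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35J10; 35Q55; 60H25; 58J50}

\tableofcontents

\section*{Introduction}

The Anderson Hamiltonian
$$
H=-\Delta+\xi,
$$
with $\xi$ a spatial white noise, is one of the simplest objects whose definition calls for the renormalisation methods of singular stochastic PDEs \cite{Hai,GIP}. Allez and Chouk \cite{AC} constructed it on the two-dimensional torus. Dimension three was reached in \cite{GUZ,Lab}, and compact surfaces were treated by Mouzard \cite{Mou}. The associated nonlinear Schr\"odinger equation was first solved by Debussche and Weber \cite{DW}, see also \cite{GUZ,TV}.

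At low regularity, this equation requires Strichartz inequalities. Mouzard and Zachhuber \cite{MZ} proved on closed surfaces that, almost surely,
\begin{equation}\label{MZ}
\|e^{itH}u\|_{L^p([0,1],L^q)}\lesssim\|u\|_{\CH^{\frac1p+\kappa}},\qquad \frac2p+\frac2q=1,\quad q<\infty,\quad\kappa>0.
\end{equation}
They deduced local well-posedness of the cubic equation in $\CH^s$ for $\frac12<s<1$, and later carried the method to the full space \cite{MZ2}. Without noise, one may take $\kappa=0$ by Burq, G\'erard and Tzvetkov \cite{BGT}. On flat tori much more is true: by Bourgain \cite{Bo93} and Bourgain and Demeter \cite{BD}, the free $L^p_{t,x}$ inequality with $p\ge4$ only needs $\sigma>1-\frac4p$ derivatives. With noise, the best result that we know of is Zachhuber's $\sigma>1-\frac3p$, which does not improve on \eqref{MZ}. An early version of \cite{Za} claimed an arbitrarily small loss. This claim was withdrawn, and \cite[Remark 1.5]{Za} asks whether the loss can be reduced at all on the torus.

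We answer this question and remove $\kappa$ from \eqref{MZ}. The following statements hold almost surely.
\begin{itemize}
\item Inequality \eqref{MZ} holds with $\kappa=0$, and so does its analogue with boundary (Theorem \ref{main}).
\item On rational tori, we have for $4\le p<\infty$
$$
\|e^{itH}u\|_{L^p([0,1],L^p)}\lesssim\|u\|_{\CH^\sigma},\qquad\sigma>1-\tfrac4p,
$$
and this is false for $\sigma<1-\frac4p$ (Theorem \ref{main}). On the square torus with $p=4$, it holds \emph{if and only if} $\sigma>0$ (Theorem \ref{endpoint}).
\item On rational tori, the cubic equation is locally well-posed in $\CH^s$ for all $0<s<1$, hence down to the scaling threshold (Theorem \ref{lwp}).
\item On every compact surface, $H$ has the same wave Strichartz inequalities and spectral cluster bounds as the Laplacian, for $p>2$ and $q<\infty$ (Theorems \ref{wave} and \ref{cluster}).
\end{itemize}
Two points are left open on tori. We do not decide the endpoint $\sigma=1-\frac4p$ for $p>4$. On irrational tori, we lower the $L^4$ threshold from $\frac14$ to $\frac{131}{1664}<0.079$, and the remaining loss comes only from the known bounds on lattice points in thin elliptic annuli.

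The argument of \cite{MZ} is pathwise. At frequency $N$, it sees the noise as a perturbation of size $N^{1+\kappa}$, so the free flow is followed for a time $N^{-1-\kappa}$. However, between two narrow spectral windows of $\Delta$ the noise is a Gaussian matrix of much smaller norm. We use this to show that $e^{itH}$ is close in operator norm to the free group up to time $N^{-\frac12-\kappa}$ on any surface, and up to time $N^{-\kappa}$ on rational tori. The difference is almost $\frac12$-H\"older in time, which is enough to transfer $L^p_t$ estimates with $p>2$. Random matrix bounds on spectral windows go back to Schlag, Shubin and Wolff \cite{SSW} and Bourgain \cite{Bo02} for weakly coupled lattice models. Closest to our comparison is the work of Black, Drogin and Hern\'andez \cite{BDH}, who compare propagators at weak coupling on $\IZ^d$ and $\IR^d$ by the noncommutative Khintchine inequality. See also \cite{CMS} for randomised cluster bounds on manifolds.

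\medskip

\noindent\textbf{Organisation of the paper.} Section 1 collects the deterministic estimates and a matrix inequality, and constructs $H$ with a rate of convergence. Section 2 contains the comparison of the groups, the Schr\"odinger inequalities and the nonlinear application. Section 3 deals with waves and spectral clusters.

\section{Preliminaries}

\subsection{Strichartz inequalities without noise}

Let $M$ be a smooth compact connected Riemannian surface, either closed or with boundary and Dirichlet conditions. Put $L=1-\Delta$, with eigenvalues $\lambda_n$ and real orthonormal eigenfunctions $\varphi_n$. We write $\|\cdot\|$ for the norm of $L^2$ and for the operator norm on it, and $\|u\|_{\CH^\sigma}=\|L^{\sigma/2}u\|$. Unless stated otherwise, $N,K\ge1$ are dyadic, $2<p\le\infty$, $2\le q<\infty$, and $\kappa>0$ is arbitrary. Constants may depend on $M$ and on the exponents, and in almost sure statements also on the noise. Set
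$$
P_{\le N}=\one_{[0,N]}(\sqrt L),\quad P_{>N}=1-P_{\le N},\quad P_N=P_{\le N}-P_{\le N/2},\quad\widetilde P_N=P_{\le2N}-P_{\le N/4}.
$$
The Littlewood--Paley inequality, see \cite[Section 2]{BGT} and \cite[Section 2]{BSS2}, gives
\begin{equation}\label{LP}
\Big\|\sum_Nv_N\Big\|_{L^q}^2\lesssim\sum_N\|v_N\|_{L^q}^2\qquad\text{if }v_N=\widetilde P_Nv_N.
\end{equation}
For $A=a(L)$ of finite rank, let
$$
\rho(A)=\sup_{x\in M}\sum_n|a(\lambda_n)|^2\varphi_n(x)^2.
$$
One has $\rho(\one_{[\lambda,\lambda+1]}(\sqrt L))\lesssim1+\lambda$ by \cite{So,SS}, hence $\rho(P_{\le N})+\rk P_{\le N}\lesssim N^2$. We fix $\theta\in[0,1]$ such that, for all $\kappa>0$, $E\ge1$ and intervals $I\subset[0,E]$,
\begin{equation}\label{theta}
\rho(\one_I(L))\lesssim E^\kappa\big(|I|+E^{\theta/2}\big).
\end{equation}
By the cluster bound, $\theta=1$ is always allowed. On a flat torus, \eqref{theta} counts lattice points, and $\theta=\frac{131}{208}$ is allowed by Huxley \cite{Hux}. A flat torus is \emph{rational} if the eigenvalues of $-\Delta$ are, up to a common factor, the values of an integral binary quadratic form. The divisor bound then allows $\theta=0$.

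The free Strichartz constants are
$$
S_L(N,T)=\|e^{itL}P_{\le N}\|_{L^2\to L^p([0,T],L^q)}.
$$
The next statements are from \cite{BGT}, \cite{BSS2} and \cite{Bo93,BD} respectively, dyadic blocks being summed with \eqref{LP}.

\begin{theorem}\label{free}
(a) If $M$ is closed and $\frac2p+\frac2q=1$, then $S_L(N,N^{-1})\lesssim1$.

(b) If $M$ has a boundary and $\frac3p+\frac2q\le1$, then $S_L(N,N^{-1})\lesssim N^{1-\frac2p-\frac2q}$.

(c) If $M$ is a flat torus and $p=q\ge4$, then $S_L(N,1)\lesssim N^{1-\frac4p+\kappa}$.
\end{theorem}

\subsection{White noise as a random matrix}

Write $\xi=\sum_ng_n\varphi_n$ with independent standard Gaussians $g_n$, and $\xi_\e=e^{\e\Delta}\xi$ for $\e\ge0$. In products of operators, $\xi_\e$ acts by multiplication.

\begin{lemma}\label{gauss}
Let $A=a(L)$ and $B=b(L)$ be self-adjoint of finite rank, and $v=\|A\|^2\rho(B)+\|B\|^2\rho(A)$. For $\e\ge0$ and $t>0$,
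$$
\mathbb P\big(\|A\xi_\e B\|>t\sqrt v\big)\le(\rk A+\rk B)e^{-t^2/2},\qquad\big\|\IE[A\xi_\e B^2\xi_\e A]\big\|\le\|A\|^2\rho(B).
$$
Moreover, $Z=A\xi_\e B\xi_\e A$ satisfies $\IE\|Z-\IE Z\|_\HS^2\le2\rho(A)^2\|B\|_\HS^2$.
\end{lemma}

\begin{proof}
We have $A\xi_\e B=\sum g_nM_n$ with $M_n=e^{-\e(\lambda_n-1)}A\varphi_nB$. By Parseval's identity,
$$
\sum_n\|M_n^*f\|^2\le\sum_{m,n}b(\lambda_m)^2|\langle\varphi_mAf,\varphi_n\rangle|^2=\sum_mb(\lambda_m)^2\|\varphi_mAf\|^2\le\|A\|^2\rho(B)\|f\|^2.
$$
This is the second bound. By symmetry, both $\sum M_nM_n^*$ and $\sum M_n^*M_n$ have norm at most $v$. The first bound is then the tail estimate for Gaussian matrix series \cite[Theorem 1.5]{Tr}. Finally, $\langle Z\varphi_j,\varphi_k\rangle$ is $\xi_\e\otimes\xi_\e$ tested against $a(\lambda_j)a(\lambda_k)\varphi_j(x)B(x,y)\varphi_k(y)$. Its variance is at most twice the squared $L^2$ norm of this function, and we sum over $j,k$.
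\end{proof}

\subsection{Construction of the Anderson Hamiltonian with a rate}

For $\e\in\{2^{-n}:n\ge1\}$, the counterterm $c_\e(x)=\IE[\xi_\e(x)(L^{-1}\xi_\e)(x)]$ satisfies $0\le c_\e\lesssim|\log\e|$. As in \cite{Mou,MZ}, the operator $H$ is the limit of $L+\xi_\e+c_\e$. We also use the finite rank regularisation
$$
V_\e=P_{\le\e^{-3}}\,\xi_\e\,P_{\le\e^{-3}},\qquad H_\e=L+V_\e+c_\e.
$$
Since we need a rate, we give a direct construction. The factorisation below is modelled on that of Lampart and Schmidt \cite{LS} for the Nelson model, and $\Gamma_\e$ plays the role of the map $\Gamma$ of \cite{GUZ,Mou}.

\begin{proposition}\label{constr}
There is $\delta\in(0,1)$ such that, almost surely, $L+\xi_\e+c_\e$ and $H_\e$ are bounded below uniformly in $\e$ and converge in the norm resolvent sense to the same self-adjoint operator $H$. It has compact resolvent, and $\|(H+\mu)^{-1}-(H_\e+\mu)^{-1}\|\lesssim\e^\delta$ for $\mu$ large.
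\end{proposition}

\begin{proof}
\emph{Factorisation.} For $\e\ge0$, let $X_{\e,N}=P_{\le N}\xi_\e P_{\le N}$ and
\begin{gather*}
G_{\e,N}=L^{-1}P_NX_{\e,N}P_{\le N/2},\qquad Z_{\e,N}=G_{\e,N}^*LG_{\e,N},\\
Y_{\e,N}=P_NX_{\e,N}P_N-Z_{\e,N}+\IE Z_{\e,N}.
\end{gather*}
For $\e>0$, put $G_\e=\sum_NG_{\e,N}$, $R_\e=c_\e-\sum_N\IE Z_{\e,N}$ and $W_\e=\sum_NY_{\e,N}+R_\e$. Since $\xi_\e$ is bounded, $G_\e$ maps $L^2$ to $\CH^1$. Expanding the square gives, for $u\in\CH^1$,
\begin{equation}\label{fact}
\langle(L+\xi_\e+c_\e)u,u\rangle=\|(1+G_\e)u\|_{\CH^1}^2+\langle W_\e u,u\rangle.
\end{equation}

\emph{Convergence.} Let $\|\cdot\|_*$ be the norm from $\CH^{3/4}$ to $\CH^{-3/4}$, so that $\|Z\|_*\lesssim\sum_{K,K'}(KK')^{-3/4}\|P_KZP_{K'}\|$. Write $\bar K=\max(K,K')$. Uniformly in $\e\ge0$, Lemma \ref{gauss} gives $\IE\|X_{\e,N}\|^2\lesssim N^2\log2N$ and
$$
\IE\|P_K(Z_{\e,N}-\IE Z_{\e,N})P_{K'}\|\lesssim\min(\log2N,\bar K^2N^{-1})\lesssim\bar K^{1/2}N^{-1/8}.
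$$
Hence $\IE\|G_{\e,N}\|_{L^2\to\CH^{3/4}}+\IE\|Y_{\e,N}\|_*\lesssim N^{-1/8}$. We also have
$$
\IE\|X_{\e,N}-X_{0,N}\|_\HS^2=\sum_{\lambda_j,\lambda_k\le N^2}\|(1-e^{\e\Delta})(\varphi_j\varphi_k)\|^2\le\e\sum_{\lambda_j,\lambda_k\le N^2}\|\nabla(\varphi_j\varphi_k)\|^2\lesssim\e N^6.
$$
So the expected norms of $G_{\e,N}-G_{0,N}$ and $Y_{\e,N}-Y_{0,N}$ are $O(\min(N^{-1/8},\e^{1/2}N^3))$. Their sum over $N$ is bounded by a positive power of $\e$.

For the deterministic part, let $R'_\e u=c_\e u-\IE[\xi_\e L^{-1}(\xi_\e u)]$. Then
$$
P_KR_\e P_{K'}=P_K\big(\IE[X_{\e,\bar K}L^{-1}X_{\e,\bar K}]+R'_\e\big)P_{K'}.
$$
The expectation has norm $O(\log2\bar K)$ by Lemma \ref{gauss}, and differs from its value at $\e=0$ by $O(\e^{1/2}\bar K^5)$. The Gaussian heat kernel bound gives $0\le e^{2\e\Delta}(x,y)\lesssim\e^{1/8}d(x,y)^{-9/4}$ and $0\le L^{-1}(x,y)\lesssim d(x,y)^{-1/4}$. Thus
$$
0\le\langle R'_\e u,u\rangle=\frac12\iint e^{2\e\Delta}(x,y)L^{-1}(x,y)|u(x)-u(y)|^2\dd x\dd y\lesssim\e^{1/8}\|u\|_{\CH^{1/4}}^2,
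$$
and $R_\e$ converges in $\|\cdot\|_*$ at a polynomial rate. Finally, $\IE\|V_\e-\xi_\e\|_*\lesssim\e^{9/4}\IE\|\xi_\e\|_{L^\infty}\lesssim\e^{3/4}$. By Borel--Cantelli, there are $\delta>0$ and limits $G_0,W_0$ such that almost surely
$$
\|G_\e-G_0\|_{L^2\to\CH^{3/4}}+\|W_\e-W_0\|_*+\|V_\e-\xi_\e\|_*\lesssim\e^\delta.
$$

\emph{Inversion.} The operator $G_\e$ is compact on $L^2$ and $\CH^{3/4}$, and on $\CH^1$ if $\e>0$. It is strictly triangular with respect to the $P_N$, so $1+G_\e$ is injective. Thus $\Gamma_\e=(1+G_\e)^{-1}$ exists on these spaces, and $\Gamma_\e-\Gamma_0=O(\e^\delta)$ on the first two. By interpolation, for $\mu$ large the operators $A_\e=L+\Gamma_\e^*(W_\e+\mu)\Gamma_\e:\CH^1\to\CH^{-1}$ satisfy $\langle A_\e v,v\rangle\ge\frac12\|v\|_{\CH^1}^2$ for all $\e$, including $0$. At $\e=0$, the right side of \eqref{fact} is therefore a closed semibounded form on the dense space $\Gamma_0\CH^1$. It defines $H$. The resolvents at $-\mu$ are $\Gamma_\e A_\e^{-1}\Gamma_\e^*$, which are compact and converge at rate $\e^\delta$. For $H_\e$, replace $W_\e$ by $W_\e+V_\e-\xi_\e$.
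\end{proof}

A fixed bounded real function may be added to $c_\e$ without changing this proof. We add a random constant so that $H\ge1$ and $H_\e\ge1$, and fix an integer $\nu\ge5/\delta$. Since
$$
(H-z)^{-1}-(H_\e-z)^{-1}=H(H-z)^{-1}(H^{-1}-H_\e^{-1})H_\e(H_\e-z)^{-1},
$$
we have
\begin{equation}\label{rate}
\|(H-z)^{-1}-(H_\e-z)^{-1}\|\lesssim|z|^2\e^\delta\qquad\text{if }\operatorname{dist}(z,\IR_+)\ge1.
\end{equation}
The projectors $\Pi_{\le N},\Pi_{>N},\Pi_N,\widetilde\Pi_N$ and the constants $S_H(N,T)$ are defined as above, with $H$ in place of $L$.

\section{Strichartz inequalities for the Schr\"odinger equation with noise}

From now on, all statements about $H$ hold almost surely.

\subsection{Comparison with the free group}

\begin{lemma}\label{birman}
Let $B_z=|L-z|^{-1/2}$. For all dyadic $E\ge2$ and all $z$ with $|z|\le2E$ and $\eta:=\operatorname{dist}(z,\IR_+)\ge2$, we have with $\e=E^{-\nu}$
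$$
\|B_z(V_\e+c_\e)B_z\|\lesssim E^\kappa\big(\eta^{-1/2}+E^{\theta/4}\eta^{-1}\big).
$$
\end{lemma}

\begin{proof}
The counterterm contributes $O(\eta^{-1}\log E)$. Moving $z$ to the nearest Gaussian integer changes $|\lambda_n-z|$ by a bounded factor, so only $O(E^2)$ values of $z$ have to be considered. Let $B=B_zP_{\le\e^{-3}}$, so that $\|B\|^2\le\eta^{-1}$. Split its spectrum into $O(\log E)$ regions $|\lambda_n-z|\simeq D$ with $D\ge\eta$. Using \eqref{theta} for $D\le E$ and $\rho(P_{\le N})\lesssim N^2$ for $D>E$, we get
$$
\rho(B)\lesssim E^\kappa\big(\log E+E^{\theta/2}\eta^{-1}\big).
$$
Apply Lemma \ref{gauss} to $B\xi_\e B$ with $t=E^{\kappa/4}$, then a union bound and Borel--Cantelli.
\end{proof}

\begin{theorem}\label{heat}
For all real $N\ge1$ and all $\zeta\in\mathbb C$ with $\operatorname{Re}\zeta=N^{-2}$,
$$
\|e^{-\zeta H}-e^{-\zeta L}\|\lesssim N^\kappa\big(|\zeta|^{1/2}+N^{\theta/2}|\zeta|\big).
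$$
\end{theorem}

\begin{proof}
Let $\eta=|\zeta|^{-1}\le N^2$, let $E$ be the smallest dyadic number larger than $N^{2+\kappa}$, and $\e=E^{-\nu}$. Denote by $y$ the bound of Lemma \ref{birman}, constant included. Since $\kappa$ is arbitrary, it suffices to bound the difference by $Cy\log E$. This is trivial unless $\eta\ge2$ and $y\le\frac12$, which we assume.

Write both semigroups as Cauchy integrals over the contour $\{\operatorname{dist}(z,\IR_+)=\eta\}$. Its points are $z=\tau+w$ with $\tau\ge0$ and $|w|=\eta$, so $|e^{-\zeta z}|\le e^{1-\tau/N^2}$. The part $|z|>2E$ contributes $O(N^2e^{-N^\kappa})$. On the remaining part $\mathcal C$, replacing $H$ by $H_\e$ costs $O(E^3\e^\delta)$ by \eqref{rate}. Both errors are $O(N^{-1})$, hence $O(y)$.

For $z\in\mathcal C$, we have $H_\e-z=B_z^{-1}(U+Y)B_z^{-1}$, where $U=(L-z)|L-z|^{-1}$ is unitary and $\|Y\|\le y$. Therefore
$$
\big|\big\langle\big((H_\e-z)^{-1}-(L-z)^{-1}\big)f,g\big\rangle\big|\le2y\|B_zf\|\|B_zg\|.
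$$
The spectral theorem gives $\int_{\mathcal C}\|B_zf\|^2|\mathrm dz|\lesssim\|f\|^2\log E$, and Cauchy--Schwarz ends the proof.
\end{proof}

Real values of $\zeta$ give the Littlewood--Paley theory of $H$. Point (i) below is also in \cite{MZ}.

\begin{corollary}\label{LPH}
(i) For $|\sigma|<1$, we have $\|H^{\sigma/2}u\|\simeq\|u\|_{\CH^\sigma}$.

(ii) For $0\le\sigma<1$, the operators $P_{>2N}\Pi_{\le N}$ and $(1-\widetilde P_N)\Pi_N$ have norm $O(N^{\sigma-1+\kappa})$ from $L^2$ to $\CH^\sigma$, and so $O(N^{-1/q})$ from $L^2$ to $L^q$. The same holds with $P$ and $\Pi$ exchanged.

(iii) We have $\|u\|_{L^q}^2\lesssim\sum_N\|\Pi_Nu\|_{L^q}^2$.
\end{corollary}

\begin{proof}
For $X=P_{>2N}\Pi_{\le N}$ and $\zeta=N^{-2}$,
$$
(e^{-1}-e^{-4})\|X\|\le\|Xe^{-\zeta H}-e^{-\zeta L}X\|\le\|e^{-\zeta H}-e^{-\zeta L}\|\lesssim N^{-1+\kappa}.
$$
The same holds for $\Pi_{>2N}P_{\le N}$. Hence $\|P_K\Pi_N\|\lesssim\max(K,N)^{-1+\kappa}$ unless $K/N\in\{\frac12,1,2\}$. Schur's test gives (i). Summation and the embedding $\CH^{1-2/q}\subset L^q$ give (ii). For (iii), apply \eqref{LP} to $v_N=\widetilde P_N\Pi_Nu$ and note that $\|\Pi_Nu-v_N\|_{L^q}\lesssim N^{-1/q}\|\Pi_Nu\|_{L^q}$.
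\end{proof}

\begin{proposition}\label{holder}
Let $0<\gamma<\frac12$ and $Q\in\{\Pi_{\le N},P_{\le N}\}$. For all $t\in\IR$,
$$
\|(e^{itH}-e^{itL})Q\|\lesssim\big(N^{\frac\theta2+\kappa}|t|\big)^\gamma.
$$
\end{proposition}

\begin{proof}
We may assume that $x=N^{\theta/2+\kappa}|t|$ belongs to $(0,1]$. Let $f=\Pi_{\le N}f$ with $\|f\|=1$. Put $s=\min(N^{-2},|t|)$, $\zeta=s-it$ and $g=e^{sH}f$. Then $\|g\|\le e$ and
$$
(e^{itH}-e^{itL})f=(e^{-\zeta H}-e^{-\zeta L})g+e^{itL}(e^{-sL}-e^{-sH})g.
$$
Theorem \ref{heat}, with a small enough exponent in place of $\kappa$, bounds this by $C(x^{1/2}+x)$ if $|t|\ge N^{-2}$, and by $C|t|^\gamma$ otherwise. The case of $P_{\le N}$ is symmetric.
\end{proof}

\subsection{Strichartz inequalities for the group}

The next lemma is the step function argument behind the embeddings of $V^r$ into $U^p$, see \cite{HHK}.

\begin{lemma}\label{transfer}
Let $U,U'$ be unitary groups on $L^2$, commuting respectively with orthogonal projectors $Q,Q'$. Assume that $\|(U'(t)-U(t))Q'\|\le C(|t|/T)^\gamma$ for $|t|\le T$, with $\gamma>\frac1p$. Then, with a constant depending only on $C,\gamma,p$,
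$$
\|QU'(t)Q'\|_{L^2\to L^p([0,T],L^q)}\lesssim\|U(t)Q\|_{L^2\to L^p([0,T],L^q)}.
$$
\end{lemma}

\begin{proof}
Call $S$ the right side. For $\|f\|=1$, the path $w(t)=U(-t)U'(t)Q'f$ satisfies $\|w(t)-w(t')\|\le C(|t-t'|/T)^\gamma$ by the group property. Let $w_j(t)=w(2^{-j}T\lfloor2^jt/T\rfloor)$ for $j\ge0$, and $w_{-1}=0$. Then $w_j-w_{j-1}$ is constant on each of $2^j$ intervals, with norm $O(2^{-j\gamma})$. Hence
$$
\|U(t)Q(w_j-w_{j-1})(t)\|_{L^p([0,T],L^q)}\lesssim2^{j/p-j\gamma}S.
$$
The sum over $j$ converges and bounds $U(t)Qw(t)=QU'(t)Q'f$.
\end{proof}

\begin{theorem}\label{main}
For all $N$ and $0<T\le N^{-\frac\theta2-\kappa}$,
\begin{equation}\label{equiv}
S_H(N,T)\lesssim S_L(2N,T)+T^{1/p},\qquad S_L(N,T)\lesssim S_H(2N,T)+T^{1/p}.
\end{equation}
Consequently, the inequality
\begin{equation}\label{str}
\|e^{itH}u\|_{L^p([0,1],L^q)}\lesssim\|u\|_{\CH^\sigma}
\end{equation}
holds in each of the following cases.
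\begin{enumerate}
\item[(a)] $M$ is closed, $\frac2p+\frac2q=1$ and $\sigma=\frac1p$.
\item[(b)] $M$ has a boundary, $\frac3p+\frac2q\le1$ and $\sigma=1-\frac1p-\frac2q$.
\item[(c)] $M$ is a flat torus, $p=q\ge4$ and $\sigma>1-\frac4p+\frac\theta{2p}$, where $\theta=0$ if $M$ is rational and $\theta=\frac{131}{208}$ otherwise.
\end{enumerate}
On a rational torus, for all $2<p\le\infty$ and $2\le q<\infty$, the infimum of the $\sigma$ satisfying \eqref{str} is the same for $H$ and for $L$. For $p=q\ge4$ it equals $1-\frac4p$.
\end{theorem}

\begin{proof}
Take $\gamma\in(\frac1p,\frac12)$. By Proposition \ref{holder}, Lemma \ref{transfer} applies to $U=e^{itL}$, $U'=e^{itH}$, $Q=P_{\le2N}$ and $Q'=\Pi_{\le N}$. The remainder $P_{>2N}\Pi_{\le N}e^{itH}$ is bounded from $L^2$ to $L^q$ by Corollary \ref{LPH}(ii). This gives the first half of \eqref{equiv}, and the second is symmetric.

In cases (a) and (b), cut $[0,1]$ into $2N$ intervals and use \eqref{equiv} with $\theta=1$ on each. Theorem \ref{free} gives $S_H(N,1)\lesssim N^\sigma$. By Corollary \ref{LPH} and Minkowski's inequality,
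$$
\|e^{itH}u\|_{L^p([0,1],L^q)}^2\lesssim\sum_N\|e^{itH}\Pi_Nu\|_{L^p([0,1],L^q)}^2\lesssim\sum_NN^{2\sigma}\|\Pi_Nu\|^2\lesssim\|u\|_{\CH^\sigma}^2.
$$
Intervals of length $N^{-\theta/2-\kappa}$ give instead $S_H(N,1)\lesssim N^{\frac\theta{2p}+\kappa}S_L(2N,1)+1$, which proves (c). The same bound holds with $H$ and $L$ exchanged. Each infimum belongs to $[0,1)$ and equals $\limsup\log S(N,1)/\log N$, so the two agree when $\theta=0$. For $L$, the Dirichlet kernel on times $|t|\ll N^{-2}$ shows that $\sigma\ge1-\frac4p$ is necessary.
\end{proof}

\begin{remark}
On the square torus with $p=q=4$, Herr and Kwak \cite{HK} proved that $S_L(N,1/\log N)\lesssim1$ for $N\ge2$. Thus \eqref{equiv} gives the lossless bound $S_H(N,N^{-\kappa})\lesssim1$.
\end{remark}

\subsection{Failure of the endpoint on the square torus}

Without noise, the $L^4$ inequality fails in $L^2$ because of the revivals at rational times \cite{Bo93,TT}. These only matter on times much longer than $1/\log N$, which is beyond the reach of Proposition \ref{holder}. We show that most Fourier modes are coherent for that long.

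\begin{theorem}\label{endpoint}
On $\IT^2=\IR^2/(2\pi\IZ)^2$ with $p=q=4$, inequality \eqref{str} almost surely fails for $\sigma=0$. Hence it holds if and only if $\sigma>0$.
\end{theorem}

\begin{proof}
We remove the random constant added to $H$, which only changes a phase. Then $c_\e$ is a deterministic constant and the law of $H$ is invariant under translations. Let $e_k=(2\pi)^{-1}e^{ik\cdot x}$ and $r(m)=\#\{k\in\IZ^2:|k|^2=m\}$. We let $N\to\infty$ with
$$
\ell=\log N,\qquad\eta=\ell^{9/10},\qquad D=\ell^{14},\qquad\e=N^{-\nu},\qquad V=V_\e,
$$
and work on the range of $P_{\le\e^{-3}}$, which is invariant under $H_\e$.

\emph{Step 1: good energies.} For an integer $0\le n\le N^2$, put
$$
h=L-1-n,\quad P=\one_{[-D,D]}(h),\quad Q=P_{\le\e^{-3}}-P,\quad B=|h-i\eta|^{-1/2}P,\quad B'=|h|^{-1/2}Q.
$$
Call $n$ good if
$$
\rho(B)\le\ell^{7/8},\qquad\rho(B')\le\ell^2,\qquad\Big|\sum_{m\le4N^2,\ |m-n|>D}\frac{r(m)}{m-n}\Big|\le\ell^{7/8}.
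$$
The averages over $n$ of the first two quantities are $O(\log\ell)$ and $O(\ell)$. The third is a truncated Hilbert transform, which is of weak type $(1,1)$ uniformly in $D$. So there are $O(N^2\ell^{-7/8}\log\ell)$ bad integers. Shiu's bound for multiplicative functions \cite{Sh} gives $\sum_{n\le N^2}r(n)^{3/2}\lesssim N^2\ell^{\sqrt2-1}$. Since $\frac23(\sqrt2-1)<\frac7{24}$, H\"older's inequality yields
\begin{equation}\label{bad}
\sum_{n\text{ bad}}r(n)=o(N^2).
\end{equation}

\emph{Step 2: coherence.} Everything in this step is uniform over good $n$. Let $\Sigma=PVh^{-1}QVP$. We have $\rk P\lesssim\rho(P)\lesssim D\ell^{7/8}$ and $\|h^{-1}Q\|_\HS^2\lesssim\ell^2/D$. By Lemma \ref{gauss}, with probability $1-o(1)$,
$$
\|B'VB'\|\lesssim\ell^{-5},\quad\|B'VP\|\lesssim\ell^2,\quad\|BVB\|=o(1),\quad\|B(\Sigma-\IE\Sigma)B\|=o(1).
$$
Here we took $t=\ell$ in the first two bounds and $t=\log\ell$ in the third. The operator $\IE\Sigma$ is diagonal. Its entry at $k$ is
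$$
\frac1{4\pi^2}\sum_{k':\,Qe_{k'}\ne0}\frac{e^{-2\e|k-k'|^2}}{|k'|^2-n}=b+O(\ell^{7/8}),\qquad b:=\frac1{4\pi^2}\sum_{2N<|k'|<\e^{-3}}\frac{e^{-2\e|k'|^2}}{|k'|^2}=O(\ell).
$$
Indeed, the terms $|k'|\le2N$ are controlled by the third condition on $n$, up to $O(\e N^4)$. In the others, replacing $k$ and $n$ by $0$ costs $O(1+\sqrt\e N\ell)$.

Consider $\mathcal M=h+V+b-i\eta$. A Neumann series gives $(Q\mathcal MQ)^{-1}=h^{-1}Q+B'O(\ell^{-5})B'$. The Schur complement, whose inverse is $P\mathcal M^{-1}P$, is therefore
$$
(h-i\eta)P+PVP+bP-\Sigma+O(\ell^{-1})=(h-i\eta)P+B^{-1}o(1)B^{-1}.
$$
For $|k|^2=n$, it follows that $\eta\langle\mathcal M^{-1}e_k,e_k\rangle\to i$ in probability. Now $\mathcal M=H_\e-(1+n+a)-i\eta$, where $a=c_\e-b$ does not depend on $n$, and \eqref{rate} lets us replace $H_\e$ by $H$. Let $\mu_k$ be the spectral measure of $H-(1+n+a)$ at $e_k$. Taking imaginary parts, we find
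$$
\IE\int\frac{x^2}{x^2+\eta^2}\dd\mu_k(x)\to0.
$$
Put $X(t)=e^{itH}-e^{it(L+a)}$. For $|t|\le\eta^{-1}$ we have $|e^{itx}-1|^2\le5x^2/(x^2+\eta^2)$, so $\IE\|X(t)e_k\|^2\to0$ uniformly in such $t$.

\emph{Step 3: revivals.} Let $f$ be the $L^2$ normalisation of $\sum_k\psi(k/N)e_k$, with $\psi\ne0$ smooth and supported in the unit disc. By translation invariance, $\IE[X(t)^*X(t)]$ is diagonal. Step 2 and \eqref{bad} give
\begin{equation}\label{coh}
\sup_{|t|\le1/\eta}\IE\|X(t)f\|^2\to0.
\end{equation}
Consider the disjoint intervals $2\pi j/d+[0,N^{-2}]$, where $j/d$ is a reduced fraction with $N^{1/4}\le d\le N^{1/2}$ and $0<2\pi j/d\le(2\eta)^{-1}$. Let $m(t)=N^2/d^2$ on such an interval, and $m=0$ elsewhere. For $d$ in a dyadic range $[d_0,2d_0]$ there are $\gtrsim d_0^2/\eta$ fractions, so $\int m\gtrsim\ell/\eta=\ell^{1/10}$.

For $0\le t'\le N^{-2}$, Poisson summation shows that $e^{it'L}f$ has $L^2$ norm at most $\frac14$ outside a disc of radius $C/N$. The unitary operator $e^{2\pi ijL/d}$ has a $d$-periodic symbol, so it is a linear combination of $d^2$ translations. Thus, when $m(t)\ne0$, the function $e^{itL}f$ has norm at most $\frac14$ outside a set of measure $O(1/m(t))$. If moreover $\|X(t)f\|\le\frac14$, then $e^{itH}f$ has norm at least $\frac12$ on this set, whence $\|e^{itH}f\|_{L^4}^4\gtrsim m(t)$. By \eqref{coh} and Markov's inequality, such times carry half of $\int m$ with probability $1-o(1)$. On this event,
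$$
\|e^{itH}f\|_{L^4([0,1],L^4)}^4\gtrsim(\log N)^{1/10}
$$
with a deterministic constant. The best constant in \eqref{str} is thus almost surely infinite.
\end{proof}

\subsection{Local well-posedness for the cubic equation}

Here $M$ is a rational torus and $\CW^{r,q}$ denotes the Bessel potential spaces. We consider mild solutions of
\begin{equation}\label{nls}
i\partial_tu+Hu=\pm|u|^2u,\qquad u(0)=u_0.
\end{equation}

\begin{theorem}\label{lwp}
Let $0<s<1$ and $u_0\in\CH^s$. There is $T>0$, depending on $u_0$ only through a bound on its norm, such that \eqref{nls} has a unique solution in
$$
\CX=C([0,T],\CH^s)\cap L^4([0,T],\CW^{s/2,4}).
$$
On bounded sets of data, the solution map is continuous from $\CH^s$ to $C([0,T],\CH^s)$ and Lipschitz for the $L^2$ distance.
\end{theorem}

The contraction argument of \cite{Bo93} uses Galilean invariance to put the loss on the lowest frequency, and this is not available for $H$. We use an energy method instead. It combines frequency dependent time intervals as in \cite{BGT,KT}, a normal form, and Kato's idea \cite{Ka} of recovering regularity in space from regularity in time.

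Let $\sigma=s/2$. On a time interval $I$ of length at most $1$, write $\CY^r=L^4(I,\CW^{r,4})$ and $\CZ^r=L^{4/3}(I,\CW^{r,4/3})$. Let $\Pi$ be the identity or one of the $\Pi_{\le N}$. All estimates are uniform in this choice, and \emph{solution} now means a mild solution of $i\partial_tu+Hu=\pm\Pi(|u|^2u)$ with $u=\Pi u$. Put $\mathcal IG(t)=\int_{\inf I}^te^{i(t-t')H}\Pi G(t')\dd t'$. For $|r|<\frac12$, we have
\begin{gather}
\|e^{itH}f\|_{\CY^{r-\kappa}}\lesssim\|f\|_{\CH^r},\qquad\|\mathcal IG\|_{L^\infty\CH^{r-\kappa}}+\|\mathcal IG\|_{\CY^{r-\kappa}}\lesssim\|G\|_{\CZ^r},\label{L1}\\
\|\Pi_Ne^{itH}f\|_{\CY^0}+\|\Pi_N\mathcal IG\|_{\CY^0}\lesssim N^{\kappa-r}\big(\|f\|_{\CH^r}+\|G\|_{\CZ^r}\big).\label{L2}
\end{gather}
For the first bound, split $e^{itH}\Pi_Nf$ with $\widetilde P_N$. Use Theorem \ref{main}(c) and Bernstein's inequality for the main part, and Corollary \ref{LPH}(ii) with $\CH^{r+1/2}\subset\CW^{r,4}$ for the remainder. The other bounds follow by duality, Corollary \ref{LPH}(i) and the Christ--Kiselev lemma \cite{CK}.

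Splitting $u$ smoothly at frequency $|I|^{-1/2}$ and using Sobolev's embedding on the low part gives, for $I\subset[0,T]$,
\begin{equation}\label{small}
\|u\|_{\CY^r(I)}\lesssim|I|^{(\sigma-r)/2}\|u\|_{\CX},\qquad0\le r<\sigma.
\end{equation}
Finally, the fractional Leibniz rule and duality give, for $0\le r<\frac12$,
\begin{equation}\label{prod}
\||u|^2u\|_{\CW^{r,4/3}}\lesssim\|u\|_{L^4}^2\|u\|_{\CW^{r,4}},\qquad\|uvw\|_{\CW^{-r,4/3}}\lesssim\|u\|_{\CW^{r,4}}\|v\|_{\CW^{r,4}}\|w\|_{\CW^{-r,4}}.
\end{equation}

\begin{lemma}\label{split}
Let $-\frac12<r<r+\alpha<\frac12$. Let $w\in\CY^r$ satisfy $i\partial_tw+Hw=\Pi G$ in the mild sense, with $\|G(t)\|_{\CW^{r,4/3}}\le a(t)\|w(t)\|_{\CW^{r,4}}$. If $\|a\|_{L^2(I)}$ is small enough, then $\|w\|_{\CY^r}\lesssim\|w\|_{L^\infty\CH^{r+\alpha}}$.
\end{lemma}

\begin{proof}
Let $\Delta_K$ be smooth Littlewood--Paley projectors. Cut $I$ into $\lceil K^\alpha\rceil$ intervals $J$ carrying equal parts of $\int a^2$. On each, Duhamel's formula and \eqref{L1} with $\kappa=\alpha/4$ give
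$$
K^r\|\Delta_Kw\|_{\CY^0(J)}\lesssim K^{-3\alpha/4}\|w\|_{L^\infty\CH^{r+\alpha}}+K^{-\alpha/4}\|a\|_{L^2(I)}\|w\|_{\CY^r(J)}.
$$
Taking the $\ell^4$ norm over $J$ and summing over $K$, we obtain $\|w\|_{\CY^r}\lesssim\|w\|_{L^\infty\CH^{r+\alpha}}+\|a\|_{L^2}\|w\|_{\CY^r}$.
\end{proof}

\begin{lemma}\label{lip}
For each $R$ there is $T_0>0$ such that any two solutions on $[0,T]$, with $T\le T_0$ and $\|u\|_\CX,\|v\|_\CX\le R$, satisfy $\|u-v\|_{L^\infty L^2}\le2\|u(0)-v(0)\|$.
\end{lemma}

\begin{proof}
Constants may depend on $R$. Let $w=u-v$, $m=\|w\|_{L^\infty L^2}$ and $\alpha=\sigma/64$. Then $i\partial_tw+Hw=\Pi G$ with
$$
G=\pm\big((|u|^2+|v|^2)w+uv\overline w\big).
$$
By \eqref{small} and \eqref{prod}, Lemma \ref{split} applies with $r=-\alpha$ if $T_0$ is small. It gives $\|w\|_{\CY^{-\alpha}}+\|G\|_{\CZ^{-\alpha}}\lesssim m$. From \eqref{L2} we deduce
\begin{equation}\label{pieces}
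\|\Pi_{\le N}w\|_{\CY^0}\lesssim N^{2\alpha}m,\qquad\|\Pi_{>K}u\|_{\CY^0}+\|\Pi_{>K}v\|_{\CY^0}\lesssim K^{-\sigma/2}.
\end{equation}
In particular, $\Pi_{\le N}w\to w$ in $\CY^0$. We may thus differentiate $\|\Pi_{\le N}w\|^2$, integrate in time and pass to the limit. The real potential $|u|^2+|v|^2$ drops out, and
$$
\|w(t)\|^2\le\|w(0)\|^2+2\sum_N|I_N|,\qquad I_N=\int_0^t\!\!\int_MFw_Nw_N',
$$
where $F=\overline{uv}$, $w_N=\Pi_Nw$ and $w_N'=(\Pi_{\le N}+\Pi_{\le N/2})w$. By \eqref{small} and \eqref{pieces}, $|I_N|\lesssim T^\sigma N^{4\alpha}m^2$. We claim that also $|I_N|\lesssim N^{-4\alpha}m^2$. The two bounds give $2\sum|I_N|\le\frac34m^2$ for $T_0$ small, which proves the lemma.

Take $K\simeq N^{1/4}$ and $F_K=\overline{\Pi_{\le K}u\,\Pi_{\le K}v}$. By \eqref{pieces}, replacing $F$ by $F_K$ in $I_N$ costs $O(K^{-\sigma/2}N^{4\alpha}m^2)=O(N^{-4\alpha}m^2)$. Sobolev's embedding and Corollary \ref{LPH}(i) give $\|\Pi_{\le N}\|_{L^2\to L^4}\lesssim N^{1/2}$. Together with the equation, they also give
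$$
\|F_K\|_{L^\infty L^2}\lesssim K,\qquad\|\partial_tF_K\|_{L^1L^2}\lesssim K^3,\qquad\|\Pi_{\le N}G\|_{L^1L^2}\lesssim N^{\frac12+\alpha}m.
$$
For $f=\Pi_Nf$ and $g=\Pi_{\le N}g$, define
$$
\beta(F,f,g)=\int_0^\infty\!\!\int_MF\,(e^{-\tau H}f)(e^{-\tau H}g)\dd x\dd\tau.
$$
Then $|\beta(F,f,g)|\lesssim N^{-1}\|F\|\|f\|\|g\|$ and $\beta(F,Hf,g)+\beta(F,f,Hg)=\int Ffg$. Since $\partial_tw=iHw-i\Pi G$, the derivative of $\beta(F_K,w_N,w_N')$ is $i\int F_Kw_Nw_N'$, plus one term containing $\partial_tF_K$ and two containing $G$. Integrating in time,
$$
\Big|\int_0^t\!\!\int_MF_Kw_Nw_N'\Big|\lesssim N^{-1}\big(K+K^3+KN^{\frac12+\alpha}\big)m^2\lesssim N^{\alpha-\frac14}m^2.
$$
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
Uniqueness follows from Lemma \ref{lip} on successive intervals. Let $\omega(h,f)=\|(e^{ihH}-1)f\|$. By the spectral theorem and Corollary \ref{LPH}(i),
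\begin{equation}\label{besov}
\|f\|_{\CH^s}^2\simeq\int_0^1\omega(h,f)^2\frac{\mathrm dh}{h^{1+s}}.
\end{equation}

\emph{A priori bound.} Let $u$ be a solution with $\|u\|_\CX\le R$ and $T\le T_0$. Using \eqref{L1}, \eqref{small} and \eqref{prod} with $r=s/18$, we get
\begin{equation}\label{duh}
\|u(t')-e^{i(t'-t)H}u(t)\|\lesssim R^3|t'-t|^{2s/3}.
\end{equation}
It follows that, for $t\le T$ and $0<h\le1$,
\begin{equation}\label{modulus}
\omega(h,u(t))\le2\omega(h,u(0))+CR^3\min(h,T)^{2s/3}.
\end{equation}
Indeed, for $h\ge t$ we compare $u(t)$ with $e^{itH}u(0)$. For $h<t$, Lemma \ref{lip} applied to $u(\cdot+h)$ and $u$ gives $\|u(t)-u(t-h)\|\le2\|u(h)-u(0)\|$, and we use \eqref{duh} on both sides. Now \eqref{besov}, \eqref{modulus} and Lemma \ref{split} with $r=\sigma$ and $a=C\|u\|_{L^4}^2$ give, for $T$ small depending on $R$,
$$
\|u\|_\CX\le C_0\|u(0)\|_{\CH^s}+C_0R^3T^{s/6},
$$
with $C_0$ independent of $R$.

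\emph{Existence.} For $\Pi=\Pi_{\le N}$ and data $\Pi_{\le N}u_0$, the equation is an ODE with conserved mass, so it has a global solution $u^N$. Take for $R$ a large multiple of $\|u_0\|_{\CH^s}$, and then $T$ small. A continuity argument gives $\|u^N\|_\CX\le R$ for all $N$. By \eqref{duh}, the family is equicontinuous in $L^2$, so a subsequence converges in $C([0,T],L^2)$. It converges in $\CY^0$ by \eqref{pieces}, hence its limit $u\in\CY^\sigma$ solves \eqref{nls}. By \eqref{modulus} and dominated convergence in \eqref{besov}, it also converges in $C([0,T],\CH^s)$.

\emph{Continuity.} If $u_n(0)\to u(0)$ in $\CH^s$, then $u_n\to u$ in $C([0,T],L^2)$ by Lemma \ref{lip}. Moreover \eqref{modulus} gives
$$
\sup_t\omega(h,u_n(t)-u(t))\le\min\big(2\|u_n-u\|_{L^\infty L^2},\,4\omega(h,u(0))+Ch^{2s/3}\big)+2\omega(h,u_n(0)-u(0)).
$$
Dominated convergence in \eqref{besov} concludes the proof.
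\end{proof}

\section{Strichartz inequalities for the wave equation with noise}

We return to a general compact surface and take $\theta=1$.

\subsection{The wave propagator}

At frequency $N$, a time $t$ for the wave equation corresponds to a time $t/N$ for the Schr\"odinger equation. The two half-wave groups therefore stay close on very long intervals.

\begin{proposition}\label{wavecomp}
Let $0<\gamma<\frac12$ and $Q\in\{\Pi_N,P_N\}$. For all $t\in\IR$,
$$
\|(e^{it\sqrt H}-e^{it\sqrt L})Q\|\lesssim\big(N^{-\frac12+\kappa}|t|\big)^\gamma.
$$
\end{proposition}

\begin{proof}
By symmetry, take $Q=\Pi_N$. Let $d$ be the right side, $\tau=|t|/N>0$ and
$$
J=\frac1\tau\int_0^\tau e^{-irL}e^{irH}\Pi_N\dd r.
$$
Testing on eigenfunctions of $H$, one sees that $J$ maps into the domain of $L$ and that
$$
LJ-JH=i\tau^{-1}(e^{-i\tau L}e^{i\tau H}-1)\Pi_N.
$$
Proposition \ref{holder} gives $\|J-\Pi_N\|\lesssim d$ and $\|LJ-JH\|\lesssim d/\tau$. The operator $Y=\sqrt LJ-J\sqrt H$ solves $\sqrt LY+Y\sqrt H=LJ-JH$, so
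$$
Y=\int_0^\infty e^{-r\sqrt L}(LJ-JH)e^{-r\sqrt H}\Pi_N\dd r,\qquad\|Y\|\lesssim\frac d{N\tau}=\frac d{|t|}.
$$
By Duhamel's formula, $\|e^{it\sqrt L}J-Je^{it\sqrt H}\|\le|t|\|Y\|\lesssim d$. Replacing $J$ by $\Pi_N$ costs $O(d)$.
\end{proof}

\begin{theorem}\label{wave}
Let $2<p\le\infty$, $2\le q<\infty$ and $0\le\sigma<1$. The inequality
$$
\|e^{it\sqrt H}u\|_{L^p([0,1],L^q)}\lesssim\|u\|_{\CH^\sigma}
$$
holds if and only if it holds with $L$ in place of $H$. In particular, assume $\frac2p+\frac1q\le\frac12$ if $M$ is closed and $\frac3p+\frac1q\le\frac12$ otherwise, with $\sigma=1-\frac1p-\frac2q>0$. Then
$$
\Big\|\cos(t\sqrt H)u_0+\frac{\sin(t\sqrt H)}{\sqrt H}u_1\Big\|_{L^p([0,1],L^q)}\lesssim\|u_0\|_{\CH^\sigma}+\|u_1\|_{\CH^{\sigma-1}}.
$$
\end{theorem}

\begin{proof}
Assume the inequality for $L$. Apply Lemma \ref{transfer} to the half-wave groups with $T=1$, $Q=\widetilde P_N$ and $Q'=\Pi_N$. Together with Corollary \ref{LPH}(ii), it bounds $e^{it\sqrt H}\Pi_N$ by $CN^\sigma$ from $L^2$ to $L^p([0,1],L^q)$. We sum over $N$ as in Theorem \ref{main}. The converse is symmetric, with \eqref{LP} in place of Corollary \ref{LPH}(iii).

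In the stated ranges, the inequality for $\sqrt{-\Delta}$ is known, see \cite{BSS1} and the references there. It passes to $\sqrt L$ by Duhamel's formula, because $\sqrt L-\sqrt{-\Delta}$ is bounded on $\CH^\sigma$. Finally, $H^{-1/2}$ maps $\CH^{\sigma-1}$ to $\CH^\sigma$ by Corollary \ref{LPH}(i).
\end{proof}

\begin{remark}
The converse transfers the free counterexamples. The exponent $1-\frac1p-\frac2q$ is therefore optimal, and on a flat torus Knapp's example forces $\sigma\ge\frac32(\frac12-\frac1q)$ for every $p>2$. The wave estimate derived and used in Section 3 of the preprint version of \cite{MZ} has $\sigma>\frac32-\frac2p-\frac1q$ for $p\le q$. For $q=4$ and $p$ close to $2$ this violates Knapp's condition, so it cannot hold in that whole range. The exchange of space and time norms in its proof requires $p\ge q$. This does not affect \eqref{MZ}.
\end{remark}

\subsection{Spectral clusters}

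\begin{theorem}\label{cluster}
Let $2\le q<\infty$ and $\sigma\ge0$. The bound
$$
\|\one_{[\lambda,\lambda+1]}(\sqrt H)\|_{L^2\to L^q}\lesssim\lambda^\sigma,\qquad\lambda\ge1,
$$
holds if and only if it holds for $L$. By \cite{So,SS}, it thus holds with $\sigma=\max(\frac14-\frac1{2q},\frac12-\frac2q)$ on closed surfaces, and with $\sigma=\max(\frac13-\frac2{3q},\frac12-\frac2q)$ on surfaces with boundary.
\end{theorem}

On closed surfaces, the exponent obtained in \cite{MZ} was $\frac12-\frac1q+\kappa$, for the much thinner windows of width $\lambda^{-1}$.

\begin{proof}
The two implications are symmetric, so assume the bound for $L$. Let $u$ be a unit vector in the cluster of $H$. We may assume $u=\Pi_Nu$ with $N\simeq\lambda$. The part $P_{>2N}u$ is bounded in $L^q$ by Corollary \ref{LPH}(ii), and the part where $|\sqrt L-\lambda|<2$ is $O(N^\sigma)$ by assumption.

Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For dyadic $D\ge1$ we have $u=\chi((\sqrt H-\lambda)/D)u$. Fourier inversion and Proposition \ref{wavecomp}, with $\kappa=\frac16$ and $\gamma=\frac38$, give
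$$
\big\|u-\chi\big((\sqrt L-\lambda)/D\big)u\big\|\lesssim N^{-1/8}D^{-3/8}.
$$
The part of $P_{\le2N}u$ where $2D\le|\sqrt L-\lambda|<4D$ meets $O(D)$ unit clusters. By Cauchy--Schwarz, its $L^q$ norm is $O(N^\sigma(D/N)^{1/8})$. Summing over dyadic $D\lesssim N$ gives the result.
\end{proof}

\end{document}
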